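# The American put is not always European

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jourdain and Martini, and later Christensen, Kallsen and Lenga, asked whether the Black–Scholes American put is represented by a European claim. We show that in general it is not. If 2r/σ² is positive and small, representation fails for every maturity, even with measures or tempered distributions as payoffs. In the other direction, for all parameters and short maturities, the put has an exact representation by a signed payoff, and its cheapest static superhedge costs only exponentially little more than the put.

## 1. The problem and the results

Consider the Black–Scholes model with interest rate r>0, volatility σ and no dividends, and a put with strike 1. Put k=2r/σ². Let x be the log price, and let t be σ²/2 times the time to maturity. With $X_t=x+(k-1)t+\sqrt2W_t$ and $g(x)=(1-e^x)^+$, the American price and its continuation region are

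$$u(t,x)=\sup_{\tau\le t}E\,e^{-k\tau}g(X_\tau),\qquad \mathcal C=\{(t,x):t>0,\ u(t,x)>g(x)\}.$$

A European payoff μ (a function, measure or distribution) has price $v_\mu(t,x)=\int G(t,x-y)\,\mu(dy)$, where

$$G(t,x)=\frac1{\sqrt{4\pi t}}\exp\Big(-\frac{x^2}{4t}+ax-\gamma^2t\Big),\qquad a=\frac{1-k}2,\quad\gamma=\frac{1+k}2 .$$

These prices solve $v_t=v_{xx}-2av_x-kv$.

A function f≥0 *dominates* the put up to T if $v_f\ge g$ on [0,T]×ℝ. This implies $v_f\ge u$ there. It *represents* the put up to T if also $v_f=u$ on $\mathcal C\cap\{t\le T\}$. The extra cost of static superhedging is

$$\Delta(T,x)=\inf\{v_f(T,x): f\text{ dominates up to }T\}-u(T,x)\ge0 .$$

### Previous results

Jourdain and Martini [2] constructed American payoffs that are represented by European ones. For the put, they excluded one particular family of candidates [3]. Christensen [4] introduced the minimization defining Δ, found Δ numerically small, and left its size open. Christensen, Kallsen and Lenga [5] proved that a minimizer exists in a generalized sense and gave a sufficient criterion for representability. Their computations suggest that the put satisfies this criterion.

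To my knowledge, representability of the put had not been decided for any k>0 and T>0.

### New results

Call μ *admissible* if μ=μ₀+μ₁, where μ₁ is any nonnegative Borel measure and μ₀ is a distribution such that $e^{-\varepsilon y^2}\mu_0$ is tempered for every ε>0. This includes all tempered distributions and all measurable functions bounded below.

**Theorem 1.** There is k₀>0 such that the following holds for 0<k<k₀.

(a) No admissible μ satisfies $v_\mu=u$ on any nonempty open subset of $\mathcal C$. In particular, the put is not representable up to any T>0.

(b) Δ(T,x)>0 at every point of $\mathcal C$.

**Theorem 2.** For every k>0 there are T₀>0 and a continuous real function f, vanishing on [0,∞) and with $|f(y)|\le Ce^{y^2/(4T_0)}$, such that $v_f=u$ on $\mathcal C\cap\{t<T_0\}$. The function f is unique and does not depend on T₀.

**Theorem 3.** For every k>0 there are c₁,C,T₁>0 such that $\Delta(T,x)\le Ce^{-c_1/T}$ for all $(T,x)\in\mathcal C$ with T≤T₁.

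Theorem 1 answers the general question negatively. I do not compute k₀, and I do not decide whether a dominating representation exists for individual larger values of k. For k<k₀, Theorem 1 shows that the payoff in Theorem 2 is unbounded below.

### Method

The starting point is Kahale's generalized reflection principle [1], which replaces a moving barrier by a Schwartz distribution placed beyond the barrier at the terminal time. Minus the put's delta is a crossing probability for the exercise boundary. Differentiating $u=v_f$ in the stock price gives Kahale's formula for that probability, with the second derivative of the payoff as the distribution.

Such a representation forces holomorphy in time, so we study the exercise boundary at complex times.

- For small k, the boundary near t=log(1/k) is described by log Φ, where Φ is the normal distribution function. It therefore branches around the complex zeros of Φ. This is the obstruction behind Theorem 1.
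- Near expiry, the boundary is a holomorphic perturbation of the barrier in [1, Example 3]. This lets us construct the terminal distribution in Theorem 2.

## 2. Integral equations

Write φ=Φ′ and $q(\rho)=(4\pi\rho)^{-1/2}e^{-\rho/4}$. Note that $\int_0^\infty q=1$.

Let $\mathcal B_T$ consist of the nondecreasing $b\in C[0,T]\cap C^1(0,T]$ with b(0)=0 and b>0 on (0,T]. For such b put

$$P_b(t,x)=v_g(t,x)+k\int_0^t\!\int_{x+b(\tau)}^\infty G(t-\tau,\xi)\,d\xi\,d\tau .$$

We use three published facts. See [6] for all three, and [7] for the C¹ regularity.

- $\mathcal C=\{x>-s(t)\}$, where $s\in\mathcal B_T$ for every T and s≤log(1+1/k).
- $u=P_s$. This is the early exercise premium formula.
- If $b\in\mathcal B_T$ and $P_b(t,-b(t))=g(-b(t))$ on (0,T], then b=s on [0,T]. This is Peskir's uniqueness theorem.

With $d(t,x)=(x+(1+k)t)/\sqrt{2t}$, differentiation gives

$$\partial_xP_b=-e^x\Phi(-d)-k\int_0^tG(t-\tau,x+b(\tau))\,d\tau,\tag{1}$$

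$$U_b:=\partial_tP_b=G(t,x)-k\int_0^tG(t-\tau,x+b(\tau))\,b'(\tau)\,d\tau .\tag{2}$$

For (2), replace τ by t−τ before differentiating, and use $g''-2ag'-kg=\delta_0-k1_{x<0}$. Both derivatives are continuous for t>0.

Throughout, D denotes b(t)−b(τ), or s(t)−s(τ) when b=s. The jump relation for single-layer heat potentials [8, Ch. 8] says that, as x↑−b(t), the x-derivative of the integral in (2) tends to its direct value plus b′(t)/2. Hence $U_b\to kA[b]$ and $(\partial_x-a)U_b\to-\frac k2B[b]$, where

$$A[b]=\frac{G(t,-b)}k-\int_0^tG(t-\tau,-D)\,b'(\tau)\,d\tau,$$

$$B[b]=b'(t)-\frac bt\,\frac{G(t,-b)}k+\int_0^t\frac D{t-\tau}G(t-\tau,-D)\,b'(\tau)\,d\tau .$$

Since $u=1-e^x$ for x≤−s(t), we obtain the known equations (compare [7])

$$e^{-s}\Phi(d(t,-s))=k\int_0^tG(t-\tau,-D)\,d\tau,\tag{3}$$

$$s'(t)=\frac st\,\frac{G(t,-s)}k-\int_0^t\frac D{t-\tau}G(t-\tau,-D)\,s'(\tau)\,d\tau .\tag{4}$$

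For a converse we use the combination E[b]=B[b]+b′A[b], whose kernel is the one in Durbin's first-passage equation [9]:

$$E[b]=b'-\Big(\frac bt-b'\Big)\frac{G(t,-b)}k+\int_0^t\Big(\frac D{t-\tau}-b'(t)\Big)G(t-\tau,-D)\,b'(\tau)\,d\tau .\tag{5}$$

**Lemma 4.** Let $b\in\mathcal B_T$ satisfy E[b]=0. Suppose that $b'=O(t^{-2/3})$ and $b^2/(2t)=\log(1/t)+O(1)$ as t↓0. Then b=s on [0,T].

*Proof.* The function $Z=e^{\gamma^2t-ax}U_b$ solves $Z_t=Z_{xx}$ on x<−b(t), and decays like a Gaussian at −∞. The equation E[b]=0 says that $2Z_x=b'Z$ on the boundary. Therefore

$$\frac d{dt}\int_{-\infty}^{-b(t)}Z^2\,dx=-2\int_{-\infty}^{-b(t)}Z_x^2\,dx\le0 .$$

To justify this, integrate up to −b(t)−ε and let ε↓0.

By (2) and Minkowski's inequality, the L² norm of Z(t,·) on this half-line is at most

$$Ct^{-1/4}e^{-b^2/(4t)}+C\int_0^t(t-\tau)^{-1/4}\tau^{-2/3}\,d\tau .$$

This tends to 0 as t↓0, so $U_b=0$ for x≤−b(t). Since b is nondecreasing, integration in time gives $P_b(t,-b(t))=g(-b(t))$. Peskir's theorem applies. ∎

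## 3. The obstruction at complex times

**Proposition 5.** For all sufficiently small k>0, no holomorphic function v on {Re t>0}×ℂ agrees with u on $\mathcal C$.

*Proof.* Suppose that such functions exist along a sequence k→0. All limits in this proof are along that sequence. Put

$$L=\log(1/k),\qquad N=\sqrt{2L},\qquad t(z)=L+Nz,\qquad y(z)=L-s(t(z)).$$

Thus y′=−Ns′. Since $G(t,x)=e^x(2t)^{-1/2}\varphi(d(t,x))$, we have

$$d(t(z),Y-L)=z+o(1),\qquad \frac Nk\,G(t(z),Y-L)=e^Y\varphi(z)+o(1),\tag{6}$$

uniformly for bounded complex z and Y.

**Step 1: real z.** We claim that, locally uniformly on ℝ,

$$y(z)\to-\log\Phi(z),\qquad y'(z)=O(1).\tag{7}$$

Equation (3) reads

$$e^y\,\Phi(d(t,y-L))=\int_0^tG(\rho,s(t-\rho)-s(t))\,d\rho .\tag{8}$$

For k<1 we have a>0 and γ>1/2. Since s is nondecreasing, the integrand is at most q(ρ), so the right side is at most 1.

Also y≥−k, so d(t,y−L)≥z−o(1). By (8), y is locally bounded.

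The integral in (4) is nonnegative, so (4) and (6) give 0≤s′(t(z))≤C/N locally uniformly. The integrand in (8) therefore tends to q(ρ), and dominated convergence proves (7).

**Step 2: two paths.** The entire function Φ has a zero z₀. Otherwise Hadamard's theorem would give $\Phi=e^Q$ with Q a polynomial. Since $\varphi=Q'e^Q$ has no zeros, Q′ would be constant, which is false. The zero z₀ is simple and nonreal.

Take a small square with vertices z₀±ε and z₀±iε that contains no other zero. Choose a real z₁, far to the left, such that the segment from z₁ to z₀−ε avoids the zeros of Φ and has slope in [−1,1]. Continue this segment to z₂=z₀+ε along the lower or upper half of the square.

This gives paths Γ₋ and Γ₊. All their sides have directions with |arg|≤π/4, and

$$\int_{\Gamma_-}\frac\varphi\Phi\,dz-\int_{\Gamma_+}\frac\varphi\Phi\,dz=2\pi i.\tag{9}$$

Let Γ be either path, and let $y_*$ be the continuation of −log Φ along Γ. Write t₁=t(z₁).

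**Step 3: continuation of the boundary.** We show that, for small k, s continues analytically along t(Γ), with

$$y=y_*+o(1),\qquad y'=y_*'+o(1)\qquad\text{uniformly on }\Gamma.\tag{10}$$

The holomorphic function $w=v-1+e^x$ satisfies $w_t=w_{xx}-2aw_x-kw-k$. On the curve x=−s(t) we have $w=w_x=0$. Differentiating along the curve gives $w_t=0$, and hence $w_{xx}=k\ne0$. The implicit function theorem, applied to $w_x=0$, shows that s is holomorphic near t₁.

These identities persist under analytic continuation. So if s has been continued along an initial piece of t(Γ) with bounded derivative, it has a limit at the endpoint, and the implicit function theorem continues it beyond that endpoint.

Choose M, independent of k, such that $M>1+\max_\Gamma|y_*'|$ and |y′|<M on [z₁−1,z₁]. Let Γ′ be the maximal initial piece of Γ along which y continues with

$$|y-y_*|<1,\qquad |y'|<M.\tag{11}$$

It is nonempty by (7). It suffices to prove (10) on Γ′, with errors that do not depend on Γ′. Indeed, (10) improves (11), which forces Γ′=Γ.

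Equation (4) remains true for t∈t(Γ′), with the integral taken along [0,t₁] and then along t(Γ′). On this contour |arg(t−τ)|≤π/4, and we use the principal square root. To justify the continuation near a given point, replace a short final piece of the contour by a straight segment ending at the variable point t. The resulting integral is holomorphic in t. By Cauchy's theorem it equals the original integral when t is on the path. The identity theorem now applies.

Split the contour into the *old part* [0,t₁−N] and the remaining *recent part*.

On the recent part, |s′|≤M/N, and so |D/(t−τ)|≤√2M/N. For small k this gives

$$|G(t-\tau,-D)|\le|t-\tau|^{-1/2}e^{-|t-\tau|/8}.$$

This part contributes O(N⁻²) to the integral in (4).

On the old part, for bounded complex Y,

$$|G(t-\tau,Y-L+s(\tau))|\le Ce^{-N/4}.\tag{12}$$

Indeed, the spatial argument is ξ=−D₀+O(1), where D₀=s(t₁)−s(τ)≥0. So Re(ξ²/(t−τ))≥−C and Re(aξ)≤C, while Re(t−τ)≥N.

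Take Y=y(z) in (12). Since $\int_0^{t_1}s'\le L+1$, the old part contributes $O(L^2e^{-N/4})$ to (4).

Now multiply (4) by −N. Using s/t→1 and (6), we get

$$y'=-e^y\varphi(z)+o(1).$$

Thus $(e^{-y})'=\varphi+o(1)$, and (7) gives $e^{-y}=\Phi+o(1)$. Together with (11), this proves (10).

**Step 4: continuation of the price.** On the recent part, write s(τ)=L−y(ζ) with τ=t(ζ). Fix a real Y, independent of k and of the choice of Γ, so large that ξ=Y−y(ζ) always satisfies Re ξ≥1 and |arg ξ|≤π/16. Put x=Y−L, so that $(t_1,x)\in\mathcal C$.

On the recent part Re(ξ²/(t−τ))>0, so

$$|G(t-\tau,\xi)|\le C|t-\tau|^{-1/2}e^{-|t-\tau|/8}.$$

By the argument used for (4), the identity $v_t=U_s$ therefore continues along t(Γ). Equations (2), (6) and (12) give

$$\frac Nk\,v_t(t(z),x)=e^Y\varphi(z)+\int_{\rm recent}G(t-\tau,Y-y(\zeta))\,y'(\zeta)\,d\tau+o(1).$$

The integral is uniformly bounded. If z is not a vertex of Γ, then (10) and dominated convergence show that it tends to

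$$y_*'(z)\int_0^{e^{i\theta}\infty}\frac{e^{-(\xi_*-\rho)^2/(4\rho)}}{\sqrt{4\pi\rho}}\,d\rho=y_*'(z).$$

Here θ is the direction of Γ at z, and $\xi_*=Y-y_*(z)$. To evaluate the integral, rotate the ray to the positive axis and use $\int_0^\infty e^{-\xi_*^2/(4\rho)}q(\rho)\,d\rho=e^{-\xi_*/2}$.

Integrating along Γ, we conclude that

$$\frac{v(t(z_2),x)-v(t_1,x)}k\longrightarrow e^Y\big(\Phi(z_2)-\Phi(z_1)\big)-\int_\Gamma\frac\varphi\Phi\,dz .$$

The left side is the same for Γ₊ and Γ₋. This contradicts (9). ∎

## 4. The boundary in a sector at expiry

In Sections 4 and 5, k>0 is fixed and arbitrary. Put $\ell=-\log(k\sqrt{4\pi t})$. The asymptotic relation s≈2√(tℓ) is known for real t↓0 [7]. We need it in a sector of opening greater than π.

**Proposition 6.** For some t₀>0, s extends holomorphically to Σ={0<|t|<t₀, |arg t|<π}. On Σ,

$$s(t)=2\sqrt t\,\sqrt{\ell+O(1)},\qquad s'(t)=O(|t|^{-2/3}).$$

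*Proof.* We solve E[b]=0 in the variable ξ=ℓ², on the domain

$$\Omega=\{\xi:\ \operatorname{Re}\xi>R,\ |\operatorname{Im}\sqrt\xi|<2\}.$$

This domain is invariant under translation to the right. On it we set $\ell=\sqrt\xi$ and $\sqrt t=e^{-\ell}/(k\sqrt{4\pi})$. Norms are supremum norms on Ω.

**Step 1: a linear operator.** Let $\kappa(\rho)=\int_\rho^\infty q(\omega)\,d\omega/\omega$. This is a probability density on (0,∞), with Laplace transform

$$\hat\kappa(\zeta)=\frac1\zeta\int_0^\infty(1-e^{-\zeta\omega})\frac{q(\omega)}\omega\,d\omega=\frac1{\frac12+\sqrt{\zeta+\frac14}} .$$

Since $\zeta\hat\kappa^2=1-\hat\kappa$, we have $(\kappa*\kappa)(\rho)=\int_\rho^\infty\kappa$.

For bounded holomorphic F on Ω, put $(KF)(\xi)=\int_0^\infty\kappa(\rho)F(\xi+\rho)\,d\rho$ and α=K²F. The formula for κ∗κ gives α′=KF−F. Consequently

$$\|\alpha\|\le\|F\|,\qquad\|\alpha'\|\le2\|F\|,\qquad\alpha-\alpha'-K\alpha'=F.\tag{13}$$

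**Step 2: the ansatz.** Let ‖F‖≤δ≤1/100, and put

$$\eta=\ell+\alpha(\xi),\qquad b=2\sqrt t\sqrt\eta,\qquad c=\frac b{2t}.$$

A prime on α means d/dξ, and a prime on b means d/dt. In this proof o(1) refers to R→∞, uniformly in ξ and F. Since t dξ/dt=−ℓ,

$$\frac{b'}c=1-\frac{\frac12+\ell\alpha'}\eta=1-\alpha'+o(1),\qquad\frac{G(t,-b)}k=e^{-\alpha}+o(1).\tag{14}$$

In the integral in (5), let τ be the time corresponding to ξ+ρ, for ρ>0. Put $\ell_\rho=\sqrt{\xi+\rho}$ and $\lambda=\ell_\rho-\ell=\rho/(\ell_\rho+\ell)$. Then arg λ=o(1), and Re λ increases with ρ. We have

$$t-\tau=t(1-e^{-2\lambda}),$$

and we take $\sqrt{t-\tau}=\sqrt t\sqrt{1-e^{-2\lambda}}$.

The measure b′(τ)dτ becomes β(ρ)dρ, where, uniformly in ρ,

$$\beta(\rho)=-\frac{db}{d\xi}(\xi+\rho)=\frac{e^{-\lambda}}c\Big(\frac\ell{\ell_\rho}\Big)^{1/2}\big(1-\alpha'(\xi+\rho)+o(1)\big).$$

Also $D=\int_0^\rho\beta$. These formulas define E[b] on Ω, and they agree with (5) for real data. The bounds below show that E[b] is holomorphic in ξ and F.

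**Step 3: the limiting equation.** Put $m(\rho)=1-(\alpha(\xi+\rho)-\alpha(\xi))/\rho$. We claim that $E[b]/c=\mathcal N(\alpha)+o(1)$, where

$$\mathcal N(\alpha)=1-\alpha'-(1+\alpha')e^{-\alpha}+\int_0^\infty\big(m-1+\alpha'(\xi)\big)\frac{e^{-\rho m^2/4}}{\sqrt{4\pi\rho}}\big(1-\alpha'(\xi+\rho)\big)\,d\rho .$$

The terms outside the integral come from (14). Inside it, the factor $e^{-aD-\gamma^2(t-\tau)}$ is 1+o(1). For bounded ρ,

$$c\beta=1-\alpha'(\xi+\rho)+o(1),\qquad\frac{cD}\rho=m+o(1),\qquad\frac{c^2(t-\tau)}\rho=1+o(1).$$

These relations give the stated integrand. It remains to control large ρ.

As long as Re λ≤1/100, all three left sides are within 1/10 of 1, for R large. The integrand of E[b]/c is then at most $C\rho^{-1/2}e^{-\rho/8}$ in modulus.

When Re λ>1/100, we have uniformly

$$D=b\big(1-e^{-\operatorname{Re}\lambda}+o(1)\big),\qquad t-\tau=t\big(1-e^{-2\operatorname{Re}\lambda}+o(1)\big).$$

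Hence $D^2/(4(t-\tau))=\eta\,(\tanh(\tfrac12\operatorname{Re}\lambda)+o(1))$. It follows that

$$|G(t-\tau,-D)|\le C|t|^{-1/2}e^{-|\ell|/300},\qquad D/(t-\tau)-b'=O(|c|).$$

Using Re λ as the integration variable gives $\int_0^\infty|\beta|\,d\rho\le C|t\ell|^{1/2}$. So this range contributes $O(|\ell|^{1/2}e^{-|\ell|/300})=o(1)$ to E[b]/c. The claim follows.

**Step 4: the fixed point.** We have |m−1|≤2δ, and $\int(1-m)q\,d\rho=K\alpha'$ by Fubini's theorem. Taylor expansion and (13) give

$$\mathcal N(\alpha)=\alpha-\alpha'-K\alpha'+O(\delta^2)=F+O(\delta^2),$$

with an absolute constant.

Choose δ small and then R large. The holomorphic map F↦F−E[b]/c then sends the ball of radius δ into the ball of radius δ/4. By Cauchy's estimate it is a contraction on the closed ball of radius δ/2. It preserves the functions that are real on (R,∞), so its fixed point is such a function.

For small real t, the resulting b is increasing by (14), and it satisfies the hypotheses of Lemma 4. Thus b=s for small real t. Finally, t↦ℓ² maps Σ into Ω when t₀ is small, and (14) gives the bound on s′. ∎

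## 5. Unique continuation

Analyticity of Stefan free boundaries at positive times is classical [10]. We prove the form needed here using Angenent's scaling-parameter argument [11].

**Proposition 7.** For each x≥0, u(·,x) is real analytic on (0,∞). Moreover, let v be real analytic on (0,T)×ℝ, with T≤∞. If v=u on a nonempty open subset of $\mathcal C\cap\{t<T\}$, then v=u on all of $\mathcal C\cap\{t<T\}$.

*Proof.* Put t₁=t₀/2 and fix t₂>t₁. For real λ>0, equation (4) shows that b(t)=s(λt) satisfies b′=Ψ(λ,b), where

$$\Psi(\lambda,b)(t)=\frac bt\,\frac{G(\lambda t,-b)}k-\int_0^t\frac{m\,e^{-(m^2/(4\lambda)+am+\gamma^2\lambda)(t-\tau)}}{\sqrt{4\pi\lambda(t-\tau)}}\,b'(\tau)\,d\tau$$

and now m=D/(t−τ).

Give the complex absolutely continuous functions on [0,t₂] with b(0)=0 the norm $\operatorname{ess\,sup}t^{2/3}|b'(t)|$. For t≥t₁ we have |m|≤C‖b‖. So Ψ is holomorphic in (λ,b) for λ near 1, with values in $L^\infty(t_1,t_2)$.

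For complex λ near 1 and $\psi\in L^\infty(t_1,t_2)$, let $b_{\lambda,\psi}$ equal s(λt) on [0,t₁] and have derivative ψ on (t₁,t₂). By Proposition 6 it depends holomorphically on (λ,ψ). The equation

$$\psi=\Psi(\lambda,b_{\lambda,\psi})$$

holds at (λ,ψ)=(1,s′).

A variation χ of ψ changes m by $(t-\tau)^{-1}\int_{\max(\tau,t_1)}^t\chi$. By Fubini's theorem, the derivative J of the right side with respect to ψ satisfies

$$|J\chi(t)|\le C\int_{t_1}^t(t-\tau)^{-1/2}|\chi(\tau)|\,d\tau .$$

Such a Volterra operator has spectral radius zero, so I−J is invertible. The implicit function theorem gives a locally unique solution, holomorphic in λ. For real λ near 1 it equals λs′(λ·), because s′ is continuous. Thus λ↦s(λ·)∈C[0,t₂] extends holomorphically near λ=1.

The formula $u=P_s$ can be written as

$$(u-v_g)(t,x)=kt\int_0^1e^{-kt(1-\rho)}\,\Phi\Big(\frac{2at(1-\rho)-x-s(t\rho)}{\sqrt{2t(1-\rho)}}\Big)\,d\rho .\tag{15}$$

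Let x≥0 and t=λt₂, with λ complex and near 1. The argument of Φ stays within a bounded distance of the sector |arg(−z)|≤π/8. The function Φ is bounded on such a set, so (15) is holomorphic near t₂. Since t₀ may be decreased, t₂>0 is arbitrary. This proves the first assertion.

For the second, recall that u is analytic in x on $\mathcal C$, since it solves a constant-coefficient heat equation there. Propagate the identity v=u first in x, then in t along the lines x≥0, and then in x again. ∎

## 6. Proof of Theorem 1

Choose k₀ so that Proposition 5 holds for k<k₀.

**(a)** Suppose that μ=μ₀+μ₁ is admissible and $v_\mu=u$ on a nonempty open set $O\subset\mathcal C$. The function $v_{\mu_0}$ is holomorphic on {Re t>0}×ℂ. Put

$$T^*=\sup\Big\{t>0:\int e^{-y^2/(4t)}\mu_1(dy)<\infty\Big\}.$$

Since $v_{\mu_1}$ is finite on the open set O, we have $O\subset\{t<T^*\}$. The function $v_{\mu_1}$ is holomorphic on $\{\operatorname{Re}(1/t)>1/T^*\}\times\mathbb C$. By Proposition 7, $v_\mu=u$ on $\mathcal C\cap\{t<T^*\}$.

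In particular, for $t<T^*$ and p=1/(4t),

$$\int e^{-py^2}e^{-ay}\mu_1(dy)=\sqrt{4\pi t}\,e^{\gamma^2t}\,(u-v_{\mu_0})(t,0).$$

Suppose $T^*<\infty$. The left side is the Laplace transform of a nonnegative measure, with abscissa of convergence $1/(4T^*)$. By Landau's theorem [12, Ch. II, §5], such a transform is singular at its abscissa. But the right side is analytic there by Proposition 7.

Hence $T^*=\infty$. Then $v_\mu$ contradicts Proposition 5.

**(b)** Suppose $(T,x_0)\in\mathcal C$, and that dominating payoffs $f_n$ satisfy $v_{f_n}(T,x_0)\to u(T,x_0)$. The measures $G(T,x_0-y)f_n(y)\,dy$ have bounded mass. A subsequence converges vaguely to $G(T,x_0-y)\mu(dy)$ for some μ≥0.

For t<T, the ratio $G(t,x-y)/G(T,x_0-y)$ vanishes as |y|→∞. So $v_{f_n}\to v_\mu$ pointwise on (0,T)×ℝ along this subsequence.

Choose ε with $[T-\varepsilon,T]\times[x_0-\varepsilon,x_0+\varepsilon]\subset\mathcal C$. Until the process leaves this rectangle, the discounted American and European prices are both martingales. Since $v_{f_n}\ge u$, for 0<ρ<ε we have

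$$(v_{f_n}-u)(T,x_0)\ge E\Big[e^{-k\rho}(v_{f_n}-u)(T-\rho,X_\rho);\ \sup_{[0,\rho]}|X-x_0|<\varepsilon\Big].$$

The killed process has a positive density on the interval. Fatou's lemma and continuity therefore give $v_\mu=u$ inside the rectangle. This contradicts (a). ∎

## 7. Proof of Theorem 2

Let $Q(t)=(u-v_g)(t,0)$. Take x=0 and t∈Σ in (15), and put Λ=½log(1/|t|). By Proposition 6, the argument of Φ is

$$-\Big(\frac{2\rho}{1-\rho}\big(\Lambda+\tfrac12\log(1/\rho)+O(1)\big)\Big)^{1/2}+O(|t|^{1/2}).$$

For small |t| the integrand is therefore $O(e^{-\rho\Lambda/4})$. After decreasing t₀, Q extends holomorphically to Σ. Substituting ρ=ω/Λ and using dominated convergence gives, uniformly as t→0 in Σ,

$$Q(t)\sim\frac{kt}\Lambda\int_0^\infty\Phi(-\sqrt{2\omega})\,d\omega=\frac{kt}{4\Lambda}.$$

Define $\Pi(p)=\sqrt{4\pi t}\,e^{\gamma^2t}Q(t)$, where t=1/(4p). This function is holomorphic for large |p| with |arg p|<π, and

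$$\Pi(p)\sim\frac{c_0\,p^{-3/2}}{\log|p|},\qquad c_0>0.\tag{16}$$

For a large p₀, put

$$\psi(\rho)=\frac1{2\pi i}\int_{\operatorname{Re}p=p_0}e^{p\rho}\,\Pi(p)\,dp .$$

The integral converges absolutely. By Laplace inversion, ψ is real and continuous, vanishes for ρ≤0, is $O(e^{p_0\rho})$, and has Laplace transform Π on Re p>p₀. Set

$$h(y)=2|y|\,e^{ay}\,\psi(y^2)\,1_{y<0},\qquad f=g+h,\qquad T_0=\frac1{4(p_0+1)} .$$

Then f is continuous and has the required support and growth. For t<T₀,

$$v_h(t,0)=\frac{e^{-\gamma^2t}}{\sqrt{4\pi t}}\int_0^\infty e^{-\rho/(4t)}\psi(\rho)\,d\rho=Q(t).$$

On x>0, both $v_h$ and $u-v_g$ solve the pricing equation, and they agree at x=0. For x≥0 we also have

$$|v_h(t,x)|\le e^{a^2t}\,v_{|h|}(t,0),\qquad0\le u-v_g\le kt .$$

So both are bounded for t≤T<T₀, and both tend uniformly to 0 as t↓0. The maximum principle gives $v_f=u$ on (0,T₀)×[0,∞). Proposition 7 extends this to $\mathcal C\cap\{t<T_0\}$.

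For uniqueness, let $\tilde f$ be another such function. For a fixed small t, the entire function $v_{f-\tilde f}(t,\cdot)$ vanishes identically. Evaluating it at imaginary x shows that $e^{-y^2/(4t)-ay}(f-\tilde f)$ has zero Fourier transform. Hence $f=\tilde f$. ∎

## 8. Proof of Theorem 3

We first show that f is convex in the stock price near the strike.

For small ρ>0, deform the contour defining ψ into the arc |p|=1/ρ, |arg p|≤3π/4, joined to the two rays arg p=±3π/4. Differentiate with the contour fixed and then rescale p. Equation (16), dominated convergence and Hankel's formula for the gamma function give

$$\psi^{(j)}(\rho)\sim\frac{c_0\,\rho^{1/2-j}}{\Gamma(\frac32-j)\log(1/\rho)}\qquad(\rho\downarrow0,\ j=0,1,2).$$

The second derivative of 2|y|ψ(y²) is 12|y|ψ′(y²)+8|y|³ψ″(y²). Therefore, as y↑0,

$$h''(y)\sim\frac{8c_0}{\sqrt\pi\,\log(1/y^2)},\qquad h'(y)=O\big(|y|\,h''(y)\big).$$

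So h″−h′>0 on some interval [−ε,0), and h(0)=h′(0−)=0. As a function of $z=e^y$, h is thus convex, nonnegative and nonincreasing on $[e^{-\varepsilon},\infty)$.

Extend h from this interval by its tangent line in z, call the result $h_1$, and put $f_1=g+h_1$. Then $f_1\ge g$, and $f_1$ is bounded and convex in z. Consequently $v_{f_1}(t,\cdot)$ is nonnegative and convex in $e^x$.

The difference $f_1-f$ is supported in y≤−ε and is $O(e^{y^2/(4T_0)})$. Choose T₁<T₀ small, with s(T₁)≤ε/2. The Gaussian tail of G gives, for some c₁>0,

$$|v_{f_1}-v_f|+|\partial_x(v_{f_1}-v_f)|\le Ce^{-c_1/t}\qquad(x\ge-\varepsilon/2,\ t\le T_1).\tag{17}$$

At x=−s(t), Theorem 2 gives $v_f=1-e^x$ and $\partial_xv_f=-e^x$. As a convex function of $e^x$, $v_{f_1}$ lies above its tangent line at that point. By (17),

$$v_{f_1}(t,x)\ge1-e^x-C'e^{-c_1/t}\qquad\text{for all }x\le0 .$$

For x≥0 we have $v_{f_1}\ge0=g$. Thus, for T≤T₁, the payoff $f_1+C'e^{kT_1}e^{-c_1/T}$ dominates the put up to T. By (17) and Theorem 2, its price at any $(T,x)\in\mathcal C$ is at most $u(T,x)+C''e^{-c_1/T}$. ∎
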